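\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{defin}{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\R}{\mathfrak R}
\newcommand{\fs}{\mathcal F}
\newcommand{\fstriv}{\mathcal F^{\rm triv}}
\newcommand{\vr}{\mathbf r}
\newcommand{\vf}{\mathbf f}
\newcommand{\oo}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Sol}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
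\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fib}{Fib}

\title{The size of the flux space of a non-involutive partial frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\R$ be a set of $m$ independent vector fields on an open subset of $\RR^n$. A flux for $\R$ is a map whose Jacobian matrix has these fields as eigenvectors. For non-involutive pairs in $\RR^3$ that meet a necessary condition for strict hyperbolicity, Benfield, Jenssen and Kogan proved that there are at most four independent non-trivial fluxes, under a further genericity assumption. We settle the case they left open. Their bound fails there, and the sharp bound is five. We then pass to arbitrary $m$ and $n$, and show that a bracket-generating partial frame satisfying the corresponding condition has a flux space of dimension at most $n^{6n}$. For pairs in $\RR^n$ the largest dimension grows exponentially: it is $O(4^n)$, and examples with strictly hyperbolic fluxes give a Fibonacci lower bound. All results hold in the smooth category.
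\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the number of maps $F\colon\Omega\subset\RR^n\to\RR^n$ whose Jacobian matrix has $m$ given vector fields among its eigenvectors. The question comes from systems of conservation laws
\[u_t+F(u)_x=0,\]
whose rarefaction curves are the integral curves of the eigenvector fields of the flux $F$ (see \cite{daf}). Jenssen and Kogan \cite{jk} studied full frames, $m=n$. Benfield, Jenssen and Kogan \cite{bjk} introduced partial frames. For frames in involution they reduced the problem to a system for the eigenvalues alone.

That reduction is not available for non-involutive frames, and \cite{bjk} estimates the size of the flux space only for $m=2$, $n=3$. Write $\Gamma^3_{ij}$ for the component of $\nabla_{\vr_i}\vr_j$ transverse to the given fields $\vr_1,\vr_2$. A strictly hyperbolic flux can exist only if $\Gamma^3_{12}\Gamma^3_{21}\ne0$. Theorem~6.2 of \cite{bjk} assumes this, together with
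\begin{equation}\label{eq-generic}
\Gamma^3_{11}\Gamma^3_{22}-9\,\Gamma^3_{12}\Gamma^3_{21}\ne0
\end{equation}
at the base point. It states that the space of fluxes modulo trivial ones has dimension at most $4$, and that each of the values $0,\dots,4$ occurs. The case where \eqref{eq-generic} fails is left open there. We know of no later work on that case, or on the size of the flux space of non-involutive frames in higher dimensions.

We prove three results.
\begin{enumerate}
\item Without \eqref{eq-generic}, the sharp bound for pairs in $\RR^3$ is $5$. The bound $4$ persists unless the left-hand side of \eqref{eq-generic} vanishes on a whole neighborhood (Theorem~\ref{thm-3}).
\item For all $m$ and $n$, a partial frame that is bracket-generating and \emph{coupled} has a finite-dimensional flux space, of dimension at most $n^{6n}$ (Theorem~\ref{thm-finite}). Coupling is the general form of the condition $\Gamma^3_{12}\Gamma^3_{21}\ne0$. No constant rank assumption is made.
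\item For such pairs in $\RR^n$, the largest dimension modulo trivial fluxes is at least $\Fib_{n+1}-1$, where $\Fib_k$ is the $k$-th Fibonacci number, and is $O(4^n)$ (Theorem~\ref{thm-n}).
\end{enumerate}
Thus the logarithm of the general bound is optimal up to a factor $O(\log n)$. We do not know whether this factor is needed for $m\ge3$, and we do not determine the exact maximum for $n\ge4$.

We compare the flux equations with a constant coefficient system on a nilpotent group. This is the method of weighted jets, due to Morimoto \cite{morimoto} and developed in \cite{neusser,eg,kruglikov}; the work here lies in showing that the system is of finite type and in counting its solutions. We also use, in quantitative form, an argument of Antonelli and Le~Donne \cite{ald} that propagates jets along broken lines in a Lie group. The Fibonacci count uses the description by symmetric polynomials due to Feigin and Stoyanovsky \cite{fst}.

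Section~\ref{sect-problem} states the problem and the hypotheses, and Section~\ref{sect-geom} collects the tools. Section~\ref{sect-finite} treats arbitrary $m$ and $n$. Section~\ref{sect-model} derives the model system for two vector fields, which is analyzed for $n=3$ in Section~\ref{sect-3} and for all $n$ in Section~\ref{sect-n}. The examples of Section~\ref{sect-ex} supply the lower bounds.

\section{Problem formulation}\label{sect-problem}

All objects are $C^\infty$. We write $\nabla$ for the standard flat connection on $\RR^n$, so that $\nabla_\vr\vf=[D_u\vf]\,\vr$. A \emph{partial frame} is a set of pointwise independent vector fields.

\begin{problem}[\cite{bjk}]
Given a partial frame $\R=\{\vr_1,\dots,\vr_m\}$ near $\bar u\in\RR^n$, describe the vector space $\fs(\R)=\fs_{\bar u}(\R)$ of germs at $\bar u$ of vector fields $\vf$ such that
\[\nabla_{\vr_i}\vf=\lambda^i\,\vr_i,\qquad i=1,\dots,m,\]
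for some functions $\lambda^i$.
\end{problem}

Such an $\vf$ is called a \emph{flux}. It is \emph{strictly hyperbolic} if $[D_u\vf]$ has $n$ distinct real eigenvalues. We use two elementary observations.
\begin{enumerate}
\item (\emph{Trivial fluxes}) The maps $cu+b$, with $c\in\RR$ and $b\in\RR^n$, form a subspace $\fstriv\subset\fs(\R)$ of dimension $n+1$.
\item (\emph{PDE system}) Complete $\R$ to a frame $\vr_1,\dots,\vr_n$, and write $\nabla_{\vr_i}\vr_l=\sum_k\Gamma^k_{il}\vr_k$ and $\vf=\sum_kf^k\vr_k$. Then $\vf$ is a flux if and only if
\begin{equation}\label{eq-flux}
\vr_i(f^k)+\sum_{l=1}^n\Gamma^k_{il}f^l=0\qquad\text{for }1\le i\le m,\quad 1\le k\le n,\quad k\ne i.
\end{equation}
\end{enumerate}

\begin{defin}
The partial frame $\R$ is \emph{bracket-generating} at $\bar u$ if its fields and their iterated brackets span $\RR^n$ at $\bar u$. It is \emph{coupled} at $\bar u$ if for every $i\le m$ there is $j\le m$, $j\ne i$, such that
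\[\nabla_{\vr_j}\vr_i|_{\bar u}\notin\Span\{\vr_i|_{\bar u},\vr_j|_{\bar u}\}.\]
\end{defin}

Both conditions are open, and coupling requires $m\ge2$ and $n\ge3$. For $m=2$, $n=3$ they are exactly the hypotheses of \cite[Theorem~6.2]{bjk} other than \eqref{eq-generic}. Neither can be omitted from our results; see Corollary~\ref{cor-iff} and Example~\ref{ex-infinite}. The following pointwise form of one implication in \cite[Proposition~4.4]{bjk} shows that coupling is automatic in the situation of most interest.

\begin{proposition}\label{prop-coupled}
Suppose that $\fs(\R)$ contains a strictly hyperbolic flux, and that for every $i$ there is $j$ with $[\vr_i,\vr_j]\notin\Span\{\vr_i,\vr_j\}$ at $\bar u$. Then $\R$ is coupled at $\bar u$.
\end{proposition}
\begin{proof}
Let $A$ be the Jacobian matrix of that flux at $\bar u$, and let $\Pi=\Span\{\vr_i|_{\bar u},\vr_j|_{\bar u}\}$. Flatness gives $A[\vr_i,\vr_j]\equiv\lambda^j\nabla_{\vr_i}\vr_j-\lambda^i\nabla_{\vr_j}\vr_i$ modulo $\Pi$. Hence
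\[(A-\lambda^j)[\vr_i,\vr_j]\equiv(\lambda^j-\lambda^i)\nabla_{\vr_j}\vr_i\pmod\Pi.\]
The eigenvalue $\lambda^j$ is simple, so $A-\lambda^j$ is invertible on $\RR^n/\Pi$. The left-hand side is therefore non-zero modulo $\Pi$.
\end{proof}

\section{Geometric preliminaries}\label{sect-geom}

\subsection{Polynomials on stratified groups}

Let $\g=\g_1\oplus\dots\oplus\g_s$ be a graded real Lie algebra of dimension $N$ that is generated by $\g_1$. Such an algebra is called \emph{stratified}. Let $G$ be its simply connected group, with identity $e$. The enveloping algebra $U(\g)=\bigoplus_LU(\g)_L$ acts on functions by left-invariant operators. Polynomials on $G$ are taken in exponential coordinates, and a coordinate along $\g_j$ has \emph{weight} $j$. The pairing $(P,\phi)\mapsto(P\phi)(e)$ between $U(\g)_L$ and the homogeneous polynomials of weight $L$ is non-degenerate \cite[Chapter~1]{fs}.

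The word \emph{jet} always has its ordinary, unweighted meaning. For $v\in\g_1$ we have
\[\phi(g\exp tv)=\phi(g)+\int_0^t(v\phi)(g\exp\tau v)\,d\tau.\]
Differentiating this identity in $g$ gives the following rule.
\begin{quote}
(J) If the $j$-jet of $\phi$ vanishes at $g$, and the $j$-jet of $v\phi$ vanishes along the line $g\exp(\RR v)$, then the $j$-jet of $\phi$ vanishes along that line.
\end{quote}
The next lemma combines the idea of \cite{ald} with Krener's rank argument \cite{krener}.

\begin{lemma}\label{lem-path}
Let $Y_1,\dots,Y_l$ span $\g_1$, let $c\ge0$ be an integer, and let $\mathcal P$ be a vector space of polynomial maps $G\to\RR^k$. Suppose that, for all $j\ge0$, whenever the $(j+c)$-jet of $\Psi\in\mathcal P$ vanishes at a point $g$, its $j$-jet vanishes along each line $g\exp(\RR Y_i)$. Then each $\Psi\in\mathcal P$ is determined by its $cN$-jet at $e$. In particular, $\dim\mathcal P\le k\binom{N+cN}{N}$.
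\end{lemma}
\begin{proof}
For each $d\le N$ there are indices for which $(t_1,\dots,t_d)\mapsto\exp(t_1Y_{i_1})\cdots\exp(t_dY_{i_d})$ has rank $d$ somewhere. Indeed, if this holds for some $d<N$, the image contains a $d$-dimensional submanifold parametrized by the map. The $Y_i$ generate $\g$, so they are not all tangent to it everywhere, and one more factor raises the rank.

Hence the products of $N$ such factors cover an open set. If the $cN$-jet of $\Psi$ vanishes at $e$, then $N$ applications of the hypothesis show that $\Psi$ vanishes on this set. As $\Psi$ is polynomial, it is zero.
\end{proof}

\begin{lemma}\label{lem-power}
Let $Y_1,\dots,Y_l$ span $\g_1$, and let $d\ge1$.
\begin{enumerate}
\item[1)] A polynomial $\phi$ with $Y_i^d\phi=0$ for all $i$ is determined by its $(d-1)N$-jet at $e$. For $d=2$ these polynomials form a space of dimension at most $\binom{2N}N$.
\item[2)] $U(\g)_L=\sum_iU(\g)_{L-d}\,Y_i^d$ for every $L>s(d-1)N$.
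\item[3)] If $X,Y$ is a basis of $\g_1$ and $a\in\RR$, the polynomial solutions of $Y^2\phi=X(X-aY)\phi=0$ form a space of dimension at most $\binom{2N}N$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We have $\phi(g\exp tY_i)=\sum_{k<d}t^k(Y_i^k\phi)(g)/k!$, so Lemma~\ref{lem-path} applies with $c=d-1$.

2) A homogeneous polynomial of weight $L$ that annihilates the right-hand side satisfies $Y_i^d\phi=0$ for all $i$. Its monomials have ordinary degree at least $L/s>(d-1)N$, so it is zero by 1).

3) The solution space is the graded dual of the module
\[Q=U(\g)\big/\big(U(\g)Y^2+U(\g)(X^2-aXY)\big).\]
Filter $U(\g)$ and $\g$ by the spans of the words, respectively brackets, that contain at most $k$ letters $X$. The associated graded Lie algebra $\g'$ is stratified, has dimension $N$, and is generated by the classes of $X$ and $Y$. These classes also generate the associated graded algebra of $U(\g)$, which is therefore a quotient of $U(\g')$. The leading part of $X^2-aXY$ is $X^2$. So the associated graded module of $Q$ is a quotient of $U(\g')/(U(\g')Y^2+U(\g')X^2)$. By duality and 1), this has dimension at most $\binom{2N}N$.
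\end{proof}

\subsection{Weighted differential operators}

Let $\R$ be bracket-generating at a point $u_0$. Let $\oo$ be the local ring of germs of smooth functions at $u_0$, with maximal ideal $\fm$. Let $\D_d$ be the $\oo$-span of the products of at most $d$ fields from $\R$, viewed as differential operators. Let $\X_d\subset\D_d$ be the $\oo$-span of their brackets of length at most $d$. Fix $s$ such that $\X_s$ contains all germs of vector fields.

Commuting a function past an operator lowers $d$. Hence $\gr\D=\bigoplus\D_d/\D_{d-1}$ is an associative $\oo$-algebra, and $\gr\X=\bigoplus\X_d/\X_{d-1}$ is a Lie algebra over $\oo$ that vanishes in degrees above $s$. There is a natural Lie homomorphism $\gr\X\to\gr\D$. For $I\subset\{1,\dots,m\}$, let $\fa_I$ be the $\oo$-subalgebra of $\gr\X$ generated by the $\vr_i$ with $i\in I$. It is a finitely generated $\oo$-module. From now on we put
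\[N=\max_I\ \dim_\RR\fa_I/\fm\fa_I.\]

For each $I$ and each $d\le n$, consider all brackets of length less than $d$, together with the brackets of length $d$ of the fields indexed by $I$. Call $u_0$ \emph{generic} if each of these finitely many families has constant rank near $u_0$. Rank is lower semicontinuous, so generic points are open and dense in the set where $\R$ is bracket-generating. At a generic point the ranks of the $\X_d$ increase strictly until they reach $n$, the module $\gr\X$ is free of rank $n$, and each $\fa_I$ is a direct summand of it. Thus we may take
\begin{equation}\label{eq-sN}
s\le n\quad\text{and}\quad N=n\qquad\text{at a generic point.}
\end{equation}
The next two lemmas do not assume that $u_0$ is generic.

\begin{lemma}\label{lem-words}
Let $Y_1,\dots,Y_l$ be a basis of the $\oo$-module spanned by the $\vr_i$, $i\in I$. If $L>s(d-1)N$, then every product of $L$ fields $\vr_i$, $i\in I$, lies in $\sum_k\D_{L-d}Y_k^d+\D_{L-1}$.
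\end{lemma}
\begin{proof}
Let $U$ be the enveloping algebra of $\fa_I$ over $\oo$. The $\oo$-module $Q=U_L/\sum_kU_{L-d}Y_k^d$ is finitely generated. Since $U/\fm U=U(\fa_I/\fm\fa_I)$, part 2) of Lemma~\ref{lem-power} gives $Q=\fm Q$. By Nakayama's lemma, $Q=0$. Now apply the homomorphism $U\to\gr\D$.
\end{proof}

\begin{lemma}\label{lem-commute}
If $X\in\R$ and $K>(s-1)\ell$, then $X^K\D_\ell\subset\D_{K+\ell-1}X+\D_{K+\ell-1}$.
\end{lemma}
\begin{proof}
In $\gr\D$ we have $\ad_X^s\vr_i=0$ for all $i$. By the Leibniz rule, $\ad_X^Kw=0$ for every product $w$ of $\ell$ fields. So every non-zero term of $X^Kw=\sum_k\binom Kk(\ad_X^kw)X^{K-k}$ ends with $X$.
\end{proof}

\subsection{Leading terms}

Let $u_0$ be generic. Then $\g=\gr\X/\fm\gr\X$ is a stratified Lie algebra of dimension $n$. Let $G$ be its group, and let $X_i\in\g_1$ be the class of $\vr_i$.

For $\phi\in\oo$, write $\ord\phi\ge\nu$ if $(P\phi)(u_0)=0$ for all $P\in\D_{\nu-1}$. This is no condition when $\nu\le0$. If $\ord\phi\ge\nu\ge0$, then $P\mapsto(P\phi)(u_0)$ is a functional on $\D_\nu/(\D_{\nu-1}+\fm\D_\nu)$, which is a quotient of $U(\g)_\nu$. It is represented by a unique homogeneous polynomial $[\phi]_\nu$ of weight $\nu$ on $G$. For $\nu<0$ put $[\phi]_\nu=0$. For $\ord\phi\ge\nu$ and $a\in\oo$, the definition gives
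\begin{equation}\label{eq-leading}
[\vr_i\phi]_{\nu-1}=X_i[\phi]_\nu,\qquad[a\phi]_\nu=a(u_0)[\phi]_\nu,\qquad[\phi]_\nu=0\iff\ord\phi\ge\nu+1.
\end{equation}

\section{Bracket-generating partial frames}\label{sect-finite}

\begin{theorem}\label{thm-finite}
Let $\R$ be a partial frame of $m$ vector fields in $\RR^n$ that is bracket-generating and coupled at $\bar u$. Then
\begin{enumerate}
\item[1)] There are an integer $T$ and a neighborhood $\Omega'$ of $\bar u$ such that a flux on a connected open subset of $\Omega'$ is determined by its $T$-jet at any one point.
\item[2)] $\dim\fs(\R)\le n^{6n}$.
\item[3)] $\dim\fs_{\bar u}(\R)\le\dim\fs_{u_0}(\R)$ for all $u_0$ sufficiently close to $\bar u$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-iff}
Let $\R=\{\vr_1,\vr_2\}$ admit a strictly hyperbolic flux, with $[\vr_1,\vr_2]\notin\Span\R$ at $\bar u$. Suppose that the fields and their iterated brackets span a space of constant dimension near $\bar u$. Then $\fs(\R)$ is finite-dimensional if and only if $\R$ is bracket-generating.
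\end{corollary}

Both statements rest on the following lemma, which prolongs \eqref{eq-flux} to a closed system.

\begin{lemma}\label{lem-closed}
Let $\R$ be bracket-generating and coupled at $u_0$, and let $T=s^3N^2$. Let $J(\vf)$ be the vector of all functions $wf^k$, where $1\le k\le n$ and $w$ is a product of at most $T$ fields from $\R$. There are smooth matrices $M_i$ on a neighborhood of $u_0$ such that every flux on an open subset of this neighborhood satisfies
\begin{equation}\label{eq-closed}
\vr_i\big(J(\vf)\big)=M_i\,J(\vf),\qquad i=1,\dots,m.
\end{equation}
\end{lemma}
\begin{proof}
For a list $g$ of unknowns, $\D_dg$ denotes the sums of operators from $\D_d$ applied to members of $g$. Each inclusion below is a consequence of \eqref{eq-flux} whose coefficients do not depend on the flux. Only finitely many identities are used, so they hold on a common neighborhood of $u_0$.

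\begin{enumerate}
\item[1)] Fix $i\le m$. By coupling there are $j\le m$ and $k\le n$, with $i,j,k$ distinct, such that $\Gamma^k_{ji}(u_0)\ne0$. Put
\[X=\vr_i,\qquad Y=\vr_j,\qquad W=X-\frac{\Gamma^k_{ii}}{\Gamma^k_{ji}}\,Y,\qquad p=f^i.\]
Let $f$ be the list of all components of the flux, and let $g$ be the list of those other than $p$. Then \eqref{eq-flux} gives
\[Wf^k\in\oo g,\qquad Yf^k\in-\Gamma^k_{ji}\,p+\oo g,\qquad Yp\in\oo f,\qquad Xg\subset\oo f.\]
In particular, $W^2f^k$ and $Y^2f^k$ lie in $\D_1g+\oo p$.

\item[2)] Let $\ell=sN$. Lemma~\ref{lem-words}, with $I=\{i,j\}$ and $d=2$, gives
\[X^\ell Y\in\D_{\ell-1}W^2+\D_{\ell-1}Y^2+\D_\ell.\]
Apply this to $f^k$, which is a member of $g$. We get $X^\ell Yf^k\in\D_\ell g+\D_{\ell-1}p$. Substituting for $Yf^k$ and dividing by $\Gamma^k_{ji}$, we obtain
\[X^\ell p\in\D_\ell g+\D_{\ell-1}p.\]

\item[3)] Apply $X^K$ with $K=(s-1)\ell+1$, and put $d=K+\ell=s^2N+1$. By Lemma~\ref{lem-commute},
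\[X^dp\in\D_{d-1}Xg+\D_{d-1}f\subset\D_{d-1}f.\]
Also $X^dg\subset\D_{d-1}f$, because $Xg\subset\oo f$. Since $i$ was arbitrary, $\vr_i^{\,d}f\subset\D_{d-1}f$ for all $i\le m$.

\item[4)] Use Lemma~\ref{lem-words} again, with $I=\{1,\dots,m\}$ and this $d$. Since $s(d-1)N=T$, it yields $\D_{T+1}f\subset\D_Tf$. This is \eqref{eq-closed}.\qedhere
\end{enumerate}
\end{proof}

\paragraph{Proof of Theorem~\ref{thm-finite}}
Apply Lemma~\ref{lem-closed} at $\bar u$. Choose $\Omega'$ on which \eqref{eq-closed} holds and on which $\R$ is bracket-generating and coupled. By the Chow--Rashevskii theorem \cite{montgomery}, any two points of a connected open subset of $\Omega'$ are joined within it by a chain of integral curves of the $\pm\vr_i$. Along such a chain \eqref{eq-closed} is a linear ODE. So if $J(\vf)$ vanishes at one point, it vanishes everywhere. This proves 1).

Represent finitely many independent elements of $\fs_{\bar u}(\R)$ on a connected neighborhood of $\bar u$ in $\Omega'$. By 1), their germs at every point $u_0$ of that neighborhood are independent. Take $u_0$ generic. By Lemma~\ref{lem-closed} and \eqref{eq-sN}, a germ of a flux at $u_0$ is determined by its $n^5$-jet. The number of our elements is therefore at most $n(n^5+1)^n$, which is at most $n^{6n}$ for $n\ge3$. This proves 2). Starting from a basis of $\fs_{\bar u}(\R)$ gives 3).\qed

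\paragraph{Proof of Corollary~\ref{cor-iff}}
The pair is coupled by Proposition~\ref{prop-coupled}, so Theorem~\ref{thm-finite} gives one implication. If $\R$ is not bracket-generating, the Frobenius theorem provides a function $\psi$ with $d\psi\ne0$ and $\vr_1\psi=\vr_2\psi=0$. Then every $\RR^n$-valued function of $\psi$ is a flux.\qed

\section{The model system for two vector fields}\label{sect-model}

Let $\R=\{\vr_1,\vr_2\}$ be bracket-generating and coupled at $u_0$. Let $\E_j$ be the $\oo$-span of the fields $\nabla_{\vr_{i_1}}\cdots\nabla_{\vr_{i_{l-1}}}\vr_{i_l}$ with $1\le l\le j$. These fields are obtained by applying products of the $\vr_i$ to the position vector $u$. A bracket of length $j$ is a linear combination of such products, so $\X_j\subset\E_j$.

Call $u_0$ \emph{regular} if it is generic and $\E_1,\dots,\E_n$ have constant rank near it. Regular points are again open and dense. For $n=3$, every point at which the pair is non-involutive is regular.

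Let $u_0$ be regular, and write $X=X_1$, $Y=X_2$. Let $V_j$ be the fiber of $\E_j/\E_{j-1}$ at $u_0$, with $\E_0=0$. Covariant differentiation induces maps $A(v)\colon V_j\to V_{j+1}$, linear in $v\in\g_1$. By construction,
\begin{equation}\label{eq-V}
V_{j+1}=A(X)V_j+A(Y)V_j,\qquad\sum_{i\le j}\dim\g_i\le\sum_{i\le j}\dim V_i,\qquad\sum_i\dim V_i=n.
\end{equation}
The \emph{model system} is the following system for maps $\phi_j\colon G\to V_j$, where $\phi_1=p\,\vr_1|_{u_0}+q\,\vr_2|_{u_0}$:
\begin{equation}\label{eq-model}
Yp=0,\qquad Xq=0,\qquad v\,\phi_{j+1}=-A(v)\,\phi_j\quad(v\in\g_1,\ j\ge1).
\end{equation}
Let $\Sol$ be the space of its polynomial solutions of weight at most $n^5+n$.

\begin{proposition}\label{prop-model}
At a regular point, $\dim\fs_{u_0}(\R)\le\dim\Sol$.
\end{proposition}
\begin{proof}
Choose the completion $\vr_1,\dots,\vr_n$ and integers $1\le w_k\le n$ so that the $\vr_k$ with $w_k\le j$ form a basis of $\E_j$. For $i=1,2$ we then have $\Gamma^k_{il}=0$ when $w_l<w_k-1$. The numbers $\Gamma^k_{il}(u_0)$ with $w_l=w_k-1$ are the entries of $A(X_i)$.

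Let $\fs^\nu$ be the space of fluxes with $\ord f^k\ge\nu+w_k$ for all $k$. Then $\fs^{-n}=\fs_{u_0}(\R)$, while $\fs^{n^5}=0$ by Lemma~\ref{lem-closed} and \eqref{eq-sN}. For $\vf\in\fs^\nu$, take the term of weight $\nu+w_k-1$ in \eqref{eq-flux}. By \eqref{eq-leading}, the polynomials $[f^k]_{\nu+w_k}$ solve \eqref{eq-model}, and they all vanish exactly when $\vf\in\fs^{\nu+1}$. So $\fs^\nu/\fs^{\nu+1}$ embeds in $\Sol$ for $-n\le\nu<n^5$. The sum of the images is direct, by homogeneity.
\end{proof}

For a non-zero $\eta\in V_j^*$, we call $\psi=\eta(\phi_j)$ a \emph{component of level $j$}. It depends linearly on the solution. A component of level $2$ satisfies
\begin{equation}\label{eq-h}
X\psi=-h_{11}p-h_{12}q,\qquad Y\psi=-h_{21}p-h_{22}q,\qquad h_{ij}=\eta(\nabla_{\vr_i}\vr_j|_{u_0}).
\end{equation}
The map $\eta\mapsto h$ identifies $V_2^*$ with a space $H$ of $2\times2$ matrices. Coupling means that neither $h_{12}$ nor $h_{21}$ vanishes identically on $H$.

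\section{Non-involutive partial frames of two vector fields in $\RR^3$}\label{sect-3}

\begin{theorem}\label{thm-3}
Let $\R=\{\vr_1,\vr_2\}$ be a partial frame near $\bar u\in\RR^3$. Suppose that none of $[\vr_1,\vr_2]$, $\nabla_{\vr_1}\vr_2$ and $\nabla_{\vr_2}\vr_1$ lies in $\Span\R$ at $\bar u$. Then
\begin{enumerate}
\item[1)] $\dim\fs(\R)/\fstriv\le5$.
\item[2)] If equality holds, then $\Gamma^3_{11}\Gamma^3_{22}=9\,\Gamma^3_{12}\Gamma^3_{21}$ on a neighborhood of $\bar u$.
\item[3)] Each of the values $0,1,\dots,5$ is attained by such a frame.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop-coupled}, the theorem covers every pair in $\RR^3$ that is non-involutive at $\bar u$ and has a strictly hyperbolic flux. Here $\g$ is the Heisenberg algebra, with center spanned by $Z=[X,Y]$, and $\dim V_2=1$. The model system consists of $Yp=Xq=0$ and \eqref{eq-h}, with $h_{ij}=\Gamma^3_{ij}(u_0)$.

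\begin{lemma}\label{lem-heis}
For $n=3$ we have $\dim\Sol\le9$. If $h_{11}h_{22}\ne9h_{12}h_{21}$, then $\dim\Sol\le8$.
\end{lemma}
\begin{proof}
Put $P=h_{21}p$, $Q=h_{12}q$, $a=h_{11}/h_{21}$ and $b=h_{22}/h_{12}$. The system becomes
\begin{equation}\label{eq-H0}
YP=XQ=0,\qquad X\psi=-aP-Q,\qquad Y\psi=-P-bQ.
\end{equation}
It implies
\begin{equation}\label{eq-H1}
YXP=-ZP,\qquad XYQ=ZQ,\qquad Z\psi=YQ-XP.
\end{equation}
The identities $XZ\psi=ZX\psi$ and $YZ\psi=ZY\psi$ now read
\begin{equation}\label{eq-H2}
X^2P=Z(aP+2Q),\qquad Y^2Q=-Z(2P+bQ).
\end{equation}
Apply $Y$ to the first equation, and use $YX^2=X^2Y-2ZX$. This gives
\begin{equation}\label{eq-H3}
Z(XP+YQ)=0.
\end{equation}
Applying $X$ and $Y$ to \eqref{eq-H3}, and using \eqref{eq-H1} and \eqref{eq-H2}, we find
\begin{equation}\label{eq-H4}
Z^2(aP+3Q)=0,\qquad Z^2(3P+bQ)=0.
\end{equation}
If $ab\ne9$, then $Z^2P=0$. If $ab=9$, then $a\ne0$, and applying $X$ to the first equation in \eqref{eq-H4} gives $XZ^2P=0$. Also $YZ^2P=0$. So $Z^2P$ is constant in both cases.

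Together with \eqref{eq-H0}--\eqref{eq-H4}, this expresses the $X$- and $Y$-derivatives of the nine functions
\[\psi,\quad P,\quad Q,\quad XP,\quad YQ,\quad ZP,\quad ZQ,\quad ZXP,\quad Z^2P\]
as fixed linear combinations of the same functions. A solution is therefore determined by their values at $e$. The last value is zero when $ab\ne9$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm-3}}
By part 3) of Theorem~\ref{thm-finite} and Proposition~\ref{prop-model}, we have $\dim\fs(\R)\le\dim\Sol$ for the model system at \emph{every} point $u_0$ near $\bar u$. Since $\dim\fstriv=4$, Lemma~\ref{lem-heis} gives 1) and 2). The values $0,\dots,4$ occur by \cite[Theorem~6.2]{bjk}, and the value $5$ occurs in Example~\ref{ex-five}.\qed

\section{Non-involutive partial frames of two vector fields in $\RR^n$}\label{sect-n}

Let $\Fib_1=\Fib_2=1$, $\Fib_3=2,\dots$ be the Fibonacci numbers, and put $B=\binom{2n}n$.

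\begin{theorem}\label{thm-n}
For $n\ge3$, let $\delta_n$ be the largest value of $\dim\fs(\R)/\fstriv$ over all bracket-generating coupled pairs $\R$ in $\RR^n$. Then
\[\Fib_{n+1}-1\ \le\ \delta_n\ \le\ 5\binom{2n}n+(n^5+n+1)^3.\]
The lower bound remains valid for pairs that admit a strictly hyperbolic flux. In particular,
\[\frac{1+\sqrt5}2\le\liminf_{n\to\infty}\delta_n^{1/n}\le\limsup_{n\to\infty}\delta_n^{1/n}\le4.\]
\end{theorem}

We work with the model system at a regular point. The \emph{size} of a component is the dimension of the space of polynomials that it runs through as the solution runs through $\Sol$. The first lemma shows that it suffices to control a single component. The other two find a component of small size.

\begin{lemma}\label{lem-one}
If some component has size $K$, then $\dim\Sol\le K+B+n$.
\end{lemma}
\begin{proof}
Let $\Sol_0\subset\Sol$ be the subspace, of codimension $K$, on which the component vanishes. If its level exceeds $1$, then by \eqref{eq-V} its $X$- or $Y$-derivative is a component of the preceding level. Continuing in this way, we find $(\alpha,\beta)\ne0$ such that $\alpha p+\beta q=0$ on $\Sol_0$.

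Solutions with constant $p$ and $q$ are determined by their value at $e$, so they form a space of dimension at most $n$. If $\alpha\beta\ne0$, then both $X$ and $Y$ annihilate $p$ and $q$ on $\Sol_0$, and $\dim\Sol_0\le n$.

Otherwise we may assume, by symmetry, that $q=0$ on $\Sol_0$. Take a component $\psi$ of level $2$ with $h_{21}\ne0$. On $\Sol_0$ it satisfies
\[(h_{21}X-h_{11}Y)\psi=0,\qquad Y\psi=-h_{21}p,\qquad Y^2\psi=0.\]
By part 1) of Lemma~\ref{lem-power}, $\psi$ lies in a space of dimension at most $B$. Since $\psi=0$ forces $p=q=0$, we get $\dim\Sol_0\le B+n$.
\end{proof}

\begin{lemma}\label{lem-wide}
If $\dim V_j\ge2$ for some $j\ge2$, then some component has size at most $4B$.
\end{lemma}
\begin{proof}
1) Suppose that $\dim V_2\ge2$. If some $h\in H$ has $h_{22}=0\ne h_{21}$, its component satisfies $Y^2\psi=0$ and $X(X-aY)\psi=0$, with $a=h_{11}/h_{21}$. By part 3) of Lemma~\ref{lem-power}, it has size at most $B$. The case $h_{11}=0\ne h_{12}$ is symmetric.

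If neither case occurs, then $h_{21}=ch_{22}$ and $h_{12}=c'h_{11}$ on $H$. The constants $c,c'$ are non-zero by coupling. Since $\dim H\ge2$, there are components $\psi,\psi'$ with
\[X\psi=-p-c'q,\qquad Y\psi=0,\qquad X\psi'=0,\qquad Y\psi'=-cp-q.\]
Suppose that the $(j+1)$-jet of $(p,q,\psi,\psi')$ vanishes at $g$. By (J), the $(j+1)$-jets of $q$ and $\psi'$ vanish along $g\exp(\RR X)$. So the $j$-jet of $p=-(Y\psi'+q)/c$ vanishes along this line. By (J) again, so does the $j$-jet of $\psi$. The argument for $g\exp(\RR Y)$ is symmetric. By Lemma~\ref{lem-path}, the maps $(p,q,\psi,\psi')$ form a space of dimension at most $4B$.

2) Suppose that $\dim V_2=1$. By \eqref{eq-V}, there is $i\ge2$ with $\dim V_i=1$ and $\dim V_{i+1}=2$. Then there are components $\psi,\psi'$ of level $i+1$ with
\[Y\psi=0,\qquad X\psi'=0,\qquad X\psi=Y\psi'.\]
If the $(j+1)$-jet of $(\psi,\psi')$ vanishes at $g$, then that of $\psi'$ vanishes along $g\exp(\RR X)$. By (J), the $j$-jet of $\psi$ vanishes there too. The direction $Y$ is symmetric, and Lemma~\ref{lem-path} gives the bound $2B$.
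\end{proof}

\begin{lemma}\label{lem-thin}
If $n\ge4$ and $\dim V_j\le1$ for all $j\ge2$, then some component has size at most $\max\{B,(n^5+n+1)^3\}$.
\end{lemma}
\begin{proof}
By \eqref{eq-V}, both $V_j$ and $\g_j$ have dimension one for $2\le j\le n-1$. Choose a component $\psi_j$ of each of these levels. Then
\[v\,\psi_{j+1}=\alpha_j(v)\,\psi_j\qquad(v\in\g_1,\ 2\le j\le n-2),\]
with non-zero $\alpha_j\in\g_1^*$. Let $W_j$ span the kernel of $\alpha_j$. If $W_j$ and $W_{j+1}$ are independent for some $j$, the equations $W_{j+1}\psi_{j+2}=0$ and $W_j^2\psi_{j+2}=0$ show, by Lemma~\ref{lem-power}, that $\psi_{j+2}$ has size at most $B$.

Otherwise all the $W_j$ are multiples of one vector $W$. For $2\le j\le n-2$, the vectors $v\in\g_1$ with $[v,\g_j]=0$ form a proper subspace. Choose $W'\in\g_1$ outside these subspaces and not parallel to $W$. The $n-3$ elements
\[\ad_{W'}^kW\in\g_{k+1},\qquad0\le k\le n-4,\]
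are then non-zero, and hence independent. For $l\le n-4$, the function $(W')^l\psi_{n-1}$ is a multiple of $\psi_{n-1-l}$, so $W$ annihilates it. Expanding the commutators, we see that all $n-3$ elements annihilate $\psi_{n-1}$.

Complete them to a basis of $\g$ by three homogeneous elements $Z_1,Z_2,Z_3$, placed first. By the Poincar\'e--Birkhoff--Witt theorem, $\psi_{n-1}$ is determined by the numbers $(Z_1^aZ_2^bZ_3^c\,\psi_{n-1})(e)$. These vanish unless $a,b,c\le n^5+n$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm-n}}
The case $n=3$ follows from Theorem~\ref{thm-3} and Example~\ref{ex-five}. For $n\ge4$, choose a regular point close to $\bar u$. Part 3) of Theorem~\ref{thm-finite}, Proposition~\ref{prop-model} and Lemmas~\ref{lem-one}--\ref{lem-thin} give
\[\dim\fs(\R)\le\dim\Sol\le5B+(n^5+n+1)^3+n.\]
Subtracting $\dim\fstriv=n+1$ gives the upper bound. The lower bound is Example~\ref{ex-fib}.\qed

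\section{Examples}\label{sect-ex}

The first two examples complete the proofs of Theorems~\ref{thm-3} and~\ref{thm-n}. The third shows the role of coupling. All computations can be checked by hand.

\begin{example}[$\dim\fs(\R)/\fstriv=5$ in $\RR^3$]\label{ex-five}
In affine coordinates $(x,y,z)$, let
\[\vr_1=[1,\,0,\,6x+2y]^T,\qquad\vr_2=[0,\,1,\,-2x-6y]^T,\]
and complete the pair by $\vr_3=[0,0,1]^T$. Then
\[\Gamma^3_{11}=6,\qquad\Gamma^3_{12}=-2,\qquad\Gamma^3_{21}=2,\qquad\Gamma^3_{22}=-6,\]
and the other $\Gamma^k_{il}$ vanish. So the hypotheses of Theorem~\ref{thm-3} hold everywhere, while \eqref{eq-generic} fails everywhere. By \eqref{eq-flux}, the field $\vf=p\,\vr_1+q\,\vr_2+2\psi\,\vr_3$ is a flux if and only if
\begin{equation}\label{eq-ex}
\vr_2p=0,\qquad\vr_1q=0,\qquad\vr_1\psi=q-3p,\qquad\vr_2\psi=3q-p.
\end{equation}
Put $t=y-x$, $\zeta=z-4x^2+4y^2$, $\rho=\zeta-t^2$ and $\sigma=\zeta+t^2$. Then
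\[\vr_1\zeta=\vr_2\zeta=2t,\qquad\vr_1\rho=\vr_2\sigma=4t,\qquad\vr_2\rho=\vr_1\sigma=0.\]
Substitution shows that each row of the following table solves \eqref{eq-ex}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
p&q&\psi\\\hline
x&-y&-\tfrac12(3x^2+2xy+3y^2)\\
\rho-4x^2&-4y^2&-(3x+y)\rho+4x^2y-4y^3\\
4x^2&\sigma+4y^2&(x+3y)\sigma+4xy^2-4x^3\\
x\rho&y\sigma&\tfrac14(\zeta^2+t^4)+(y^2-x^2)\zeta\\
\rho^2&\sigma^2&2t\zeta^2+\tfrac25t^5
\end{array}
\]
For instance, in the last row
\[\vr_1\psi=-2\zeta^2+8t^2\zeta-2t^4=\sigma^2-3\rho^2,\qquad\vr_2\psi=2\zeta^2+8t^2\zeta+2t^4=3\sigma^2-\rho^2.\]
This row is the solution with $Z^2P\ne0$ that Lemma~\ref{lem-heis} allows.

Give $x,y$ weight $1$ and $z$ weight $2$. The five pairs $(p,q)$ have weights $1,2,2,3,4$, and the two of weight $2$ are independent. A trivial flux has $(p,q)=(cx+b_1,\,cy+b_2)$. Hence the five fluxes are independent modulo $\fstriv$, and by part 1) of Theorem~\ref{thm-3} they form a basis of the quotient. The first of them is $[x,\,-y,\,3x^2+2xy+3y^2]^T$. It is strictly hyperbolic on all of $\RR^3$, with eigenvalues $1,-1,0$.
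\end{example}

\begin{example}[$\dim\fs(\R)/\fstriv\ge\Fib_{n+1}-1$ in $\RR^n$]\label{ex-fib}
Let $k=n-2\ge2$. We work near the point $x=1$, $y=0$ in the variables $(x,y_0,\dots,y_k)$, with
\[\vr_1=\frac\partial{\partial x},\qquad\vr_2=Y(x)=\sum_{j=0}^kx^j\frac\partial{\partial y_j}.\]
The fields $\ad_{\vr_1}^j\vr_2$, $0\le j\le k$, span the $y$-directions, so the pair is bracket-generating. Let $\mathcal K$ be the space of polynomials $\phi(y)$ with $Y(x)^2\phi=0$ for all $x$. For $\phi\in\mathcal K$ put
\[\Theta(\phi)=(\vr_2\phi,\ \phi-y_0\,\vr_2\phi).\]
The map $\Theta$ is injective, and
\begin{equation}\label{eq-theta}
\vr_1\Theta(\phi)=(\vr_1\vr_2\phi)\,(1,-y_0),\qquad\vr_2\Theta(\phi)=0.
\end{equation}

\emph{The frame.} The functions
\[u=\big(\Theta(y_k),\,y_0,\dots,y_{k-1}\big)=\big(x^k,\ y_k-y_0x^k,\ y_0,\dots,y_{k-1}\big)\]
form a local coordinate system. We take them as the affine coordinates on $\RR^n$. In these coordinates
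\[\vr_1=kx^{k-1}[1,-y_0,0,\dots,0]^T,\qquad\vr_2=[0,0,1,x,\dots,x^{k-1}]^T,\]
and
\[\nabla_{\vr_2}\vr_1=kx^{k-1}[0,-1,0,\dots,0]^T,\qquad\nabla_{\vr_1}\vr_2=[0,0,0,1,\dots,(k-1)x^{k-2}]^T.\]
So the pair is coupled.

\emph{The fluxes.} By \eqref{eq-theta}, $(\Theta(\phi),0,\dots,0)$ is a flux for each $\phi\in\mathcal K$. The maps
\[(0,0,y_0,\dots,y_{k-1}),\qquad(0,0,y_1,\dots,y_k),\qquad(0,0,b)\quad(b\in\RR^k)\]
are also fluxes, with $\lambda^1=0$ and with $\lambda^2=1$, $x$ and $0$ respectively. Thus $\dim\fs(\R)\ge\dim\mathcal K+n$.

\emph{The dimension of $\mathcal K$.} Following \cite{fst}, send a homogeneous polynomial $\phi(y)$ of ordinary degree $d$ to
\[\hat\phi(x_1,\dots,x_d)=Y(x_1)\cdots Y(x_d)\phi.\]
This is an isomorphism onto the symmetric polynomials of degree at most $k$ in each variable. We have $\phi\in\mathcal K$ exactly when $\hat\phi$ vanishes wherever two variables coincide. Such a $\hat\phi$ is divisible by $\Delta=\prod_{i<j}(x_i-x_j)$, and the quotient is antisymmetric, so $\hat\phi$ is divisible by $\Delta^2$. The remaining factor is an arbitrary symmetric polynomial of degree at most $k-2(d-1)=n-2d$ in each variable. Hence
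\[\dim\mathcal K=\sum_{0\le d\le n/2}\binom{n-d}d=\Fib_{n+1},\]
and $\dim\fs(\R)/\fstriv\ge\Fib_{n+1}-1$.

\emph{A strictly hyperbolic flux.} For $\varepsilon>0$, define $a_0,\dots,a_k$ by
\[a(z)=\sum_{j=0}^ka_jz^j=z^{k+1}-z-\prod_{j=0}^k(z-1-j\varepsilon).\]
Note that $a(1)=0$. Consider the flux $\vf=\big(\Theta(\sum_ja_jy_j),\,y_1,\dots,y_k\big)$. At the base point, the components of $d\vf-z\,du$ are
\[(a'(1)-kz)\,dx,\qquad\sum_ja_j\,dy_j-z\,(dy_k-dy_0),\qquad dy_{j+1}-z\,dy_j\quad(0\le j<k).\]
Their determinant is $\pm(a'(1)-kz)(a(z)-z^{k+1}+z)$. So the eigenvalues of $[D_u\vf]$ there are
\[1,\quad1+\varepsilon,\quad\dots,\quad1+k\varepsilon,\qquad\text{and}\qquad1-(k-1)!\,(-\varepsilon)^k.\]
Since $k\ge2$, these $n$ numbers are distinct for small $\varepsilon$.
\end{example}

\begin{example}[A pair that is not coupled]\label{ex-infinite}
In affine coordinates $(x,y,z)$, the pair $\vr_1=[1,0,y]^T$, $\vr_2=[0,1,0]^T$ is bracket-generating, and $\nabla_{\vr_2}\vr_1\notin\Span\R$. However, $\nabla_{\vr_1}\vr_2=0$. The map $[0,g(y),0]^T$ is a flux for every function $g$, so $\fs(\R)$ is infinite-dimensional.
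\end{example}

\end{document}
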